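\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Importance sampling in path space with controls\\ learned in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Importance sampling of a diffusion has zero variance when the process is driven by a certain optimal control. In high dimension this control is sought in an ansatz space and fitted to simulated trajectories, although the trajectories needed for the fit are the rare ones. We prove that the fit can nevertheless be done in polynomial time. Suppose that a $p$-dimensional space contains a control whose relative entropy error from every starting point is at most $1/p$, up to logarithmic factors. Then a cross-entropy method with restarts finds an estimator of small relative error from polynomially many trajectories. No scale separation, convexity, mixing, ellipticity or initial guess is needed. A second version of the method allows unbounded exit times and computes committor probabilities to relative accuracy. We also show that, up to logarithmic factors, no algorithm of polynomial cost tolerates a larger error than $1/p$. Slow-fast diffusions are treated as an example.
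\end{abstract}

\section{Introduction}\label{sec-intro}

The convergence rate of a Monte Carlo average does not depend on the dimension, but its relative error can be enormous when the average is carried by rare samples. For a metastable system at inverse temperature $\beta$, the number of samples needed typically grows exponentially in $\beta$. Importance sampling counters this by drawing from a distribution that favours the relevant samples, and correcting with the likelihood ratio.

For a diffusion, the distribution is changed by adding a control force, and the likelihood ratio comes from Girsanov's theorem. One control makes the variance vanish. It is determined by a Hamilton--Jacobi--Bellman (HJB) equation on the full state space, which is out of reach for grid-based methods in most applications. In practice one chooses basis controls $u_1,\dots,u_p$, for example functions of a few collective variables, and fits their coefficients by simulation. This procedure is circular. A good fit requires trajectories that realize the rare event, and producing such trajectories requires a good fit. The question studied here is whether a good control can be found efficiently whenever the ansatz space contains one.

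\medskip\noindent\textbf{Relevant work and contribution of this paper.}
Controls with proven performance have mostly been derived from a limit in which the HJB equation simplifies. Subsolutions and small noise asymptotics are used in \cite{DW,VW,DSW}. Hartmann, Sch\"utte, Weber and Zhang \cite{HSWZ} take the control from the averaged equation of a slow-fast system, and obtain a relative error of order $\epsilon^{1/8}$ in the scale ratio $\epsilon$ at fixed temperature. They leave open the treatment of low temperatures, of averaged equations too large for a grid, and of systems without an explicit splitting into slow and fast variables. For the last two problems they point to algorithms that learn the control, such as the cross-entropy method of \cite{CE}.

Many such algorithms now exist \cite{KR,NR,RB,TR}. Their sensitivity to errors in the control is quantified in \cite{HR}. For exit problems, convergence of policy iteration is proved in \cite{HJSSW}, and the critical points of a value matching loss in function space are characterized in \cite{REACT}. We know of no result that bounds the simulation cost of learning the control of a general metastable diffusion by a polynomial in $\beta$ and $p$, even when the ansatz contains the optimal control exactly.

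Theorem~\ref{thm-1} gives such a bound on a bounded time horizon. Its one substantial hypothesis is that some control in the ansatz is good from every starting point. The dynamics enter the bound only through the energy of the basis controls, which is linear in $\beta$ and in the horizon. Theorem~\ref{thm-2} treats unbounded exit times, including the committor problem, when the hypothesis holds along an annealing sequence. Theorem~\ref{thm-3} shows that the approximation error allowed in Theorem~\ref{thm-1} is optimal up to logarithmic factors. In particular, an ansatz that contains a control with bounded relative error does not suffice in general.

The closest earlier work is in reinforcement learning. Restarting a simulator from states with unexplored features is the idea behind the core set methods of \cite{Yin,MFR}. Foster, Mhammedi and Rohatgi \cite{FMR} use it to solve discrete-time, finite-horizon problems whose optimal entropy-regularized action values are exactly linear in known features, at a cost that depends on a coverage coefficient. The basic mechanism of Theorem~\ref{thm-1}, namely restarts combined with entropy regularization to stop errors from growing along the horizon, is theirs. The amplification of approximation errors by $\sqrt p$, and the use of nearly orthogonal features to prove it unavoidable, are known from \cite{DKWY,LSW}.

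Three things are added here. First, the approximation error is only assumed small on average along optimal trajectories, and we find the sharp order that can be tolerated. Second, continuous time has no last step from which to argue backwards. We replace the steps by an intrinsic clock, and locate restart points by an argument of John--Nirenberg type. Third, a recursion over annealing levels removes the bound on the horizon.

The results have limitations. The ansatz is linear and the hypothesis is uniform in the starting point. The exponents and constants are large and have not been optimized. The estimator discards a small set of trajectories, so it has a small controlled bias.

\medskip\noindent\textbf{Organization of the article.}
Section~\ref{sec-setup} fixes the setting. Section~\ref{sec-main} contains the assumptions, the main results and the algorithms. Section~\ref{sec-examples} treats two examples: slow-fast diffusions, and the family that proves the lower bound. The upper bounds are proved in Section~\ref{sec-proof}, using two inequalities recalled in Appendix~\ref{app}.

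\section{Importance sampling of diffusions}\label{sec-setup}

Let $w$ be an $m$-dimensional Wiener process with augmented filtration $(\cF_s)$, and let $z_s\in\R^n$ solve
\begin{equation}\label{sde}
dz_s=b(s,z_s)\,ds+\beta^{-1/2}\sigma(s,z_s)\,dw_s .
\end{equation}
We only require a unique strong solution from every starting point, with the strong Markov property. Let $\cS\subset[0,\infty)\times\R^n$ be a Borel set and $\tau$ the first time at which $(s,z_s)$ leaves $\cS$. For $\zeta=(t,z)\in\cS$ we write $\PP_\zeta,\E_\zeta$ when the process starts from $z_t=z$. We assume $\tau<\infty$ almost surely. Given a function $F>0$, evaluated at $(\tau,z_\tau)$, put
\[
I(\zeta)=\E_\zeta F ,
\]
which we assume finite. The goal is to compute $I=I(\zeta_0)$ for a given $\zeta_0\in\cS$. Adding one coordinate to $z$ covers the functional of \cite{HSWZ},
\begin{equation}\label{fk}
F=\exp\Big(-\beta\int_t^T h(z_s)\,ds\Big),\qquad \tau=T .
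\end{equation}

\subsection{Importance sampling method}

Fix measurable basis controls $u_1,\dots,u_p\colon\cS\to\R^m$. Write $u_\theta=\sum_i\theta_iu_i$, and let $\psi=-\beta^{1/2}(u_1,\dots,u_p)$ be the $m\times p$ matrix with these rescaled columns. Inside integrals $\psi$ is evaluated at $(s,z_s)$, and it is zero after $\tau$. The density process
\[
Z^\theta_s=\exp\Big(\int_t^s\psi\theta\cdot dw-\frac12\int_t^s|\psi\theta|^2dr\Big)
\]
defines a measure $\PP^\theta_\zeta$ under which $w$ has drift $\psi\theta$. Under this measure the drift of $z$ is $b-\sigma u_\theta$. The importance sampling estimator is $F/Z^\theta_\tau$, taken to be zero if $\tau=\infty$. Its relative error $\mathrm{RE}_\zeta(\theta)$ is its standard deviation under $\PP^\theta_\zeta$ divided by $I(\zeta)$.

\subsection{Optimal control and relative entropy}

The zero-variance measure is $d\PP^*_\zeta=F\,d\PP_\zeta/I(\zeta)$. By martingale representation there is a process $v$, vanishing after $\tau$, such that $w^*=w-\int v\,ds$ is a Wiener process under $\PP^*_\zeta$. If the value function $U=-\beta^{-1}\log I$ is smooth, then $v=-\beta^{1/2}\sigma^T\nabla U$, but we shall not need smoothness. The relative entropy of $\PP^*_\zeta$ with respect to $\PP^\theta_\zeta$ is \cite{Follmer}
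\begin{equation}\label{entropy}
D_\zeta(\theta)=\frac12\,\E^*_\zeta\int_t^\tau|v_s-\psi\theta|^2ds .
\end{equation}
Jensen's inequality gives
\begin{equation}\label{kl-re}
D_\zeta(\theta)\le\log\big(1+\mathrm{RE}_\zeta(\theta)^2\big).
\end{equation}
The cross-entropy method minimizes \eqref{entropy}, that is, it solves the linear system
\begin{equation}\label{normal}
\Big(\E^*_\zeta\int_t^\tau\psi^T\psi\,ds\Big)\theta=\E^*_\zeta\int_t^\tau\psi^Tdw .
\end{equation}
The difficulty is that both sides are expectations under $\PP^*_\zeta$, which we cannot yet sample.

\section{Importance sampling with learned controls}\label{sec-main}

\subsection{Main results}

We write $\|\cdot\|$ for the Frobenius norm and $|\xi|_A^2=\xi^TA\xi$. Let $T>0$, $\Lambda\ge1$ and $\kappa\ge0$.

\begin{assumption}\label{a1}
$\|\psi\|^2=\beta\sum_i|u_i|^2\le\Lambda/T$ on $\cS$.
\end{assumption}

\begin{assumption}\label{a2}
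There is $\theta^\circ$ with $|\theta^\circ|\le1$ such that $D_\zeta(\theta^\circ)\le\kappa$ for all $\zeta\in\cS$.
\end{assumption}

The next assumption is used only for unbounded horizons.

\begin{assumption}\label{a3}
We are given functions $F_0=1,F_1,\dots,F_J=F$, $J\ge1$, with $\frac12F_{j-1}\le F_j\le F_{j-1}$. Each $F_j$ satisfies Assumption~\ref{a2}, with its own $\theta^\circ_j$. The corresponding zero-variance measures satisfy
\[
\PP^*_{j,\zeta}(\tau>t+T)\le\tfrac1{16},\qquad 0\le j\le J,\quad \zeta=(t,z)\in\cS .
\]
\end{assumption}

\begin{remark}
\begin{enumerate}
\item The bound $|\theta^\circ|\le1$ is a normalization. If we only know $|\theta^\circ|\le B$, we rescale the basis, and $\Lambda$ becomes $B^2\Lambda$.
\item By \eqref{kl-re}, Assumption~\ref{a2} holds if $u_{\theta^\circ}$ has relative error at most $\sqrt\kappa$ from every starting point. The algorithms are not told $\theta^\circ$ or $\kappa$.
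\item We measure cost by the number of simulated trajectories. A trajectory starts from $\zeta_0$ or from a point visited earlier, and uses a control $u_\theta$. Along it we compute $\int\psi^Tdw$ and $\int\psi^T\psi\,ds$, and we evaluate $F$ if $\tau$ is reached. The remaining work is linear algebra of cost polynomial in $m$ and $p$ per time step. The bias of a time discretization is a separate matter, which we do not discuss.
\end{enumerate}
\end{remark}

Fix a variance target $\eta\in(0,1]$ and a tolerance $\delta\in(0,\frac12]$. With a sufficiently large absolute constant $C_0$, set
\begin{equation}\label{ell}
\ell=\Big\lceil C_0\log\frac{2Jp\Lambda}{\eta\delta}\Big\rceil,\qquad a=\frac{\eta}{10^5\,p\,\ell^2},
\end{equation}
where $J=1$ in Theorem~\ref{thm-1}. The algorithms of Section~\ref{sec-algo} return a vector $\theta$ and an event $\cG$ that can be monitored along a trajectory. We call the output \emph{successful} if the estimator $Y=\one_{\cG}\,F/Z^\theta_\tau$ satisfies
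\begin{equation}\label{success}
(1-\delta)I\le\E^\theta_{\zeta_0}Y\le I,\qquad \operatorname{Var}^\theta_{\zeta_0}Y\le\eta I^2,
\end{equation}
and if the resampling step of Section~\ref{sec-algo}, run from $\zeta_0$, produces a trajectory whose law is within $\delta$ of $\PP^*_{\zeta_0}$ in total variation.

\begin{theorem}\label{thm-1}
Suppose that $\cS\subset[0,T)\times\R^n$ and that Assumptions~\ref{a1} and \ref{a2} hold with $\kappa\le a$. Then Algorithm~1 is successful with probability at least $1-\delta$. It simulates at most
\[
C\,\Lambda\,p^6\,\ell^{12}\,\eta^{-4}\delta^{-2}
\]
trajectories, where $C$ is an absolute constant.
\end{theorem}

\begin{theorem}\label{thm-2}
Suppose that Assumptions~\ref{a1} and \ref{a3} hold with $\kappa\le a$. Then Algorithm~2 is successful with probability at least $1-\delta$. It simulates at most
\[
C\,J^3p^6\,\ell^{10}\,\eta^{-3}\delta^{-2}
\]
trajectories, each of duration at most $2\ell T$, where $C$ is an absolute constant.
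\end{theorem}

In either case, Chebyshev's inequality shows that the mean of $\lceil\delta^{-3}\rceil$ copies of $Y$ is within $2\delta I$ of $I$ with overall probability at least $1-2\delta$.

Theorem~\ref{thm-2} applies to committors as follows. Let $\tau$ be the hitting time of two disjoint closed sets $\mathsf A$ and $\mathsf B$, and let $q=\PP_{\zeta_0}(z_\tau\in\mathsf B)>0$. Take the shifted indicators $F_j=\one_{\mathsf B}+2^{-j}\one_{\mathsf A}$. Shifts of this kind also appear in \cite{HJSSW,REACT}.

\begin{corollary}
Let $J\ge\log_2(1/(\delta q))$, and suppose that the hypotheses of Theorem~\ref{thm-2} hold for these $F_j$. Then, with probability at least $1-2\delta$, we can compute $q$ with relative error at most $4\delta$, and sample the process conditioned on $z_\tau\in\mathsf B$ with total variation error at most $2\delta$. The number of trajectories is polynomial in $p$, $J$, $1/\delta$ and $\log\Lambda$.
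\end{corollary}

\begin{proof}
Take $\eta=1$. We have $I=q+2^{-J}(1-q)\in[q,(1+\delta)q]$. The measure $\PP^*_{\zeta_0}$ gives mass at most $\delta$ to $\{z_\tau\in\mathsf A\}$, and on the complement it is proportional to the conditioned law.
\end{proof}

The condition $\kappa\le a$ asks for an error of order $1/(p\ell^2)$. The factor $1/p$ is necessary.

\begin{theorem}\label{thm-3}
Let $1\le K\le p$ be integers. There are a diffusion in $\R^K$ with $\tau=T=K$, a basis satisfying Assumption~\ref{a1} with $\Lambda=36K^4$, and a finite family of functions $F$ satisfying Assumption~\ref{a2} with $\kappa=144K^5/p$, for which the following holds. Consider any randomized algorithm that knows the diffusion, the basis and the family, and evaluates $F$ at most $2^K/6$ times. For some $F$ in the family, its probability of estimating $I$ within a factor $3/2$ is less than $2/3$.
\end{theorem}

For $K=\lfloor(\log p)^{1.1}\rfloor$ and large $p$, this gives a superpolynomial lower bound with $\kappa\le(\log p)^6/p$. For the same $\Lambda$, and fixed $\eta$ and $\delta$, Theorem~\ref{thm-1} gives polynomial cost when $\kappa\le c/(p\log^2p)$.

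\subsection{Construction of the control}\label{sec-algo}

We first describe the idea informally. We pool the equations \eqref{normal} over many starting points, and the accumulated matrix $A$ tells us in which directions $\theta$ is known. From a point whose trajectories meet only a little unexplored territory, the current control is accurate enough for reweighting to work. Reweighting then yields a nearly exact sample of $\PP^*$, so the error of the current control is not passed on to the next one. What we need are points from which the unexplored territory is small enough for reweighting, yet large enough to teach us something.

Besides \eqref{ell} we use the parameters
\begin{equation}\label{params}
R=\Big\lceil\frac{128p\ell}{a}\Big\rceil,\qquad \gamma=\Big(\frac{\delta}{16JR}\Big)^2,\qquad N=\Big\lceil\frac\ell\gamma\Big\rceil .
\end{equation}
A \emph{model} is a pair $M=(A,\theta)$, where $A$ is a positive definite $p\times p$ matrix. Every model starts as $(p\,\mathrm{Id},0)$. Along a trajectory from $\zeta=(t,z)$, the \emph{clock} of $M$ is
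\begin{equation}\label{clock}
c_s=\int_t^s\Big(\tr\big(\psi A^{-1}\psi^T\big)+\frac a{2T}\Big)dr,\qquad t\le s\le\tau .
\end{equation}
Let $\tau_k$ be the time at which $c_s=ka$, with $\tau_k=\infty$ if $c_\tau<ka$. Put
\[
\cG=\{\tau_\ell=\infty\},\qquad \bar\tau=\tau\wedge\tau_\ell\le t+2\ell T .
\]
A \emph{trajectory of $M$} is drawn from $\PP^\theta_\zeta$ and stopped at $\bar\tau$. The algorithms use three operations.

\begin{description}
\item[Test$(M,\zeta)$.] Draw $N$ trajectories of $M$ from $\zeta$. If all lie in $\cG$, the test \emph{passes}. Otherwise take the first one that does not, and consider its points $\zeta_k=(\tau_k,z_{\tau_k})$ for $1\le k<\ell$. From each $\zeta_k$ draw $32\ell$ trajectories of $M$, with the clock reset to zero. \emph{Return} the first $\zeta_k$ from which at least $3/8$ of these have $\tau_1<\infty$. Abort if there is none.

\item[Resample$(M,\zeta,F)$.] Draw $N$ new trajectories of $M$ from $\zeta$. Select one with probability proportional to $\one_{\cG}\,F/Z^\theta_\tau$. Abort if all these weights vanish.

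\item[Update.] Given a trajectory from $\zeta$, run the clock of $M$ along it. Replace $(A,\theta)$ by
\begin{equation}\label{update}
A'=A+\int_t^{\tau\wedge\tau_1}\psi^T\psi\,ds,\qquad
\theta'=(A')^{-1}\Big(A\theta+\int_t^{\tau\wedge\tau_1}\psi^Tdw\Big).
\end{equation}
\end{description}

\noindent\textbf{Algorithm 1.} There is a single model $M$.
\begin{enumerate}
\item Set $\zeta=\zeta_0$.
\item Run Test$(M,\zeta)$. If it returns a point, replace $\zeta$ by that point and repeat this step.
\item The test has now passed. If $\zeta=\zeta_0$, output $M$. Otherwise update $M$ with the trajectory Resample$(M,\zeta,F)$, and go to step 1.
\end{enumerate}

\noindent\textbf{Algorithm 2.} There are models $M_1,\dots,M_J$, and a fixed model $M_0$ with $\theta=0$ whose clock omits the trace term. Run Secure$(J,\zeta_0)$ and output $M_J$. The procedure Secure$(j,\zeta)$ does nothing if $j=0$. For $j\ge1$ it is as follows.
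\begin{enumerate}
\item Run Test$(M_j,\zeta)$. If it passes, the procedure ends.
\item If it returns $\zeta'$, run Secure$(j-1,\zeta')$. Then update $M_j$ with the trajectory Resample$(M_{j-1},\zeta',F_j)$, and go to step 1.
\end{enumerate}

Both algorithms abort as soon as some model has received $R$ updates. The output model supplies the $\theta$ and $\cG$ in \eqref{success}.

\section{Two examples}\label{sec-examples}

\subsection{Diffusions with slow and fast variables}

Consider the functional \eqref{fk}, and let $\cL$ be the generator of \eqref{sde}. Assumption~\ref{a2} can be checked from an approximate solution of the HJB equation, by the usual verification argument.

\begin{lemma}\label{lem-residual}
Let Assumption~\ref{a1} hold and $|\theta^\circ|\le1$. Suppose that $V\in C^{1,2}([0,T]\times\R^n)$ satisfies, everywhere,
\[
\Big|\partial_sV+\cL V-\tfrac12|\sigma^T\nabla V|^2+h\Big|\le r,\qquad |V(T,\cdot)|\le rT,\qquad |u_{\theta^\circ}-\sigma^T\nabla V|^2\le r .
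\]
Then Assumption~\ref{a2} holds with $\kappa=9\beta Tr$.
\end{lemma}

\begin{proof}
The control $\sigma^T\nabla V$ is bounded. Let $Z^V$ be its Girsanov density, and let $\mathcal R$ be the expression inside the first absolute value. It\^o's formula gives
\[
F/Z^V_T=\exp\Big(-\beta V(\zeta)+\beta V(T,z_T)-\beta\int_t^T\mathcal R\,ds\Big).
\]
So both $F/Z^V_T$ and its mean $I(\zeta)$ are within a factor $e^{2\beta Tr}$ of $e^{-\beta V(\zeta)}$. The density of $\PP^*_\zeta$ with respect to the controlled measure is therefore at most $e^{4\beta Tr}$. As in \eqref{entropy}, this implies
\[
\tfrac12\,\E^*_\zeta\int_t^T|v+\beta^{1/2}\sigma^T\nabla V|^2ds\le4\beta Tr .
\]
Hence $D_\zeta(\theta^\circ)\le 8\beta Tr+\beta Tr$.
\end{proof}

Thus Theorem~\ref{thm-1} computes the value $U(\zeta_0)$, in any dimension, whenever the ansatz contains the control of an approximate solution with $r\le a/(9\beta T)$.

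Now let $z=(x,y)$ and $0<\epsilon\le1$, and consider the system of \cite{HSWZ},
\[
dx_s=f\,ds+\beta^{-1/2}\alpha_1\,dw^1_s,\qquad
dy_s=\epsilon^{-1}g\,ds+(\beta\epsilon)^{-1/2}\alpha_2\,dw^2_s .
\]
All coefficients, as well as $h$, may depend on both variables. Write $\cL=\epsilon^{-1}\cL_0+\cL_1$, where $\cL_0$ acts on $y$ and $\cL_1$ on $x$. Suppose that $U_0(s,x)$ and $\chi(s,x,y)$ are $C^{1,2}$ functions with $U_0(T,\cdot)=0$ and
\begin{equation}\label{cell}
\cL_0\chi+\partial_sU_0+\cL_1U_0-\tfrac12|\alpha_1^T\nabla_xU_0|^2+h=0 .
\end{equation}
This is the cell problem, and its solvability condition is the averaged HJB equation for $U_0$. Let $\Gamma$ be a uniform bound for
\[
|\chi|/T,\quad |\partial_s\chi+\cL_1\chi|,\quad |\alpha_1^T\nabla_xU_0|^2,\quad |\alpha_1^T\nabla_x\chi|^2,\quad |\alpha_2^T\nabla_y\chi|^2 .
\]

\begin{corollary}\label{cor-sf}
Let Assumption~\ref{a1} hold. Suppose that some $u_{\theta^\circ}$ with $|\theta^\circ|\le1$ is uniformly within $\Delta$ of the averaged control $(\alpha_1^T\nabla_xU_0,0)$. If
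\[
36\,\beta T\,(\Gamma\epsilon+\Delta^2)\le a ,
\]
then the conclusion of Theorem~\ref{thm-1} holds.
\end{corollary}

\begin{proof}
Take $V=U_0+\epsilon\chi$. By \eqref{cell},
\[
\mathcal R=\epsilon\big(\partial_s\chi+\cL_1\chi-\alpha_1^T\nabla_xU_0\cdot\alpha_1^T\nabla_x\chi\big)-\tfrac{\epsilon^2}2|\alpha_1^T\nabla_x\chi|^2-\tfrac\epsilon2|\alpha_2^T\nabla_y\chi|^2 ,
\]
so $|\mathcal R|\le3\Gamma\epsilon$. Moreover $|V(T,\cdot)|\le\Gamma\epsilon T$, and $\sigma^T\nabla V$ is within $(2\Gamma\epsilon)^{1/2}$ of the averaged control. Apply Lemma~\ref{lem-residual} with $r=4\Gamma\epsilon+2\Delta^2$.
\end{proof}

\begin{remark}
The algorithm never computes the averaged coefficients and never solves the averaged equation. It need not even know which variables are slow, because the ansatz may be a union of bases for several candidates.

For smooth periodic coefficients with $\alpha_1\alpha_1^T$ and $\alpha_2\alpha_2^T$ positive definite, $U_0$ and $\chi$ are smooth. Then $\Gamma$ is finite and independent of $\epsilon$, and trigonometric bases make $\Delta$ decay faster than any power of $p$. The constant $\Gamma$ may depend on $\beta$, in particular through the relaxation time of the fast variables. Under the hypotheses of \cite{HSWZ} the corrector $\chi$ may be unbounded, and Corollary~\ref{cor-sf} does not cover that case.
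\end{remark}

\subsection{A hidden orthant: proof of Theorem~\ref{thm-3}}

Take $\beta=m=1$, and let $z^i_s=w_{s\wedge i}-w_{s\wedge(i-1)}$ for $1\le i\le K$. This is \eqref{sde} with $b=0$ and with $\sigma$ equal to the $j$-th unit vector during $[j-1,j)$. Let $\zeta_0=(0,0)$, and let $\cS$ consist of the points with $s<K$ and with $z^i=0$ whenever $i-1\ge s$. The family consists of $F\equiv1$, for which $\theta^\circ=0$, and of the functions
\[
F_\omega(z)=\exp\Big(3K\min\big\{1,(\min_i\omega_iz^i)_+\big\}\Big),\qquad \omega\in\{-1,1\}^K .
\]
The function $F_\omega$ equals $1$ outside the open orthant $O_\omega=\{\min_i\omega_iz^i>0\}$. A standard normal variable exceeds $1$ with probability more than $0.158$, so $I_\omega(\zeta_0)\ge(0.158\,e^3)^K>3$.

\medskip\noindent\emph{The optimal drift.}
For $s\in[j-1,j)$ the drift is $v^\omega=\partial_{z^j}\log I_\omega(s,z)$. Since $\log F_\omega$ is $3K$-Lipschitz in $z^j$, we have $|v^\omega|\le3K$. The drift vanishes unless $\omega_i=\sgn z^i$ for all $i<j$. By symmetry of the later increments, it does not depend on $\omega_{j+1},\dots,\omega_K$.

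Suppose that $z^1,\dots,z^{j-1}$ are nonzero. Let $\nu_\pm=(\sgn z^1,\dots,\sgn z^{j-1},\pm1)$, and let $v_\pm(s,z)$ be the drift for any $\omega$ that begins with $\nu_\pm$. Then, for every $\omega$,
\begin{equation}\label{tree}
v^\omega=\sum_\pm v_\pm\,\one\{\nu_\pm=(\omega_1,\dots,\omega_j)\}.
\end{equation}

\noindent\emph{The basis.}
Choose $K$ orthogonal subspaces of $\R^p$, each of dimension $p_0=\lfloor p/K\rfloor$. In the $j$-th one choose unit vectors $x_\nu$, $\nu\in\{-1,1\}^j$, such that
\[
|x_\nu\cdot x_{\nu'}|\le\mu:=(4K/p_0)^{1/2}\qquad(\nu\ne\nu').
\]
Such vectors exist. Indeed, for independent random coordinates $\pm p_0^{-1/2}$, Hoeffding's inequality shows that each of the fewer than $4^K/2$ pairs fails with probability at most $2e^{-2K}$. Define
\[
\psi=K^{1/2}\sum_\pm v_\pm\,x_{\nu_\pm}^T,\qquad
\theta_\omega=K^{-1/2}\sum_{j=1}^Kx_{(\omega_1,\dots,\omega_j)},
\]
with $\psi=0$ if one of $z^1,\dots,z^{j-1}$ vanishes. Then $|\theta_\omega|=1$ and $\|\psi\|^2\le36K^3$. By \eqref{tree}, $|\psi\theta_\omega-v^\omega|\le6K\mu$ on $\cS$. Since $\mu^2\le8K^2/p$, we get
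\[
D_\zeta(\theta_\omega)\le18K^3\mu^2\le144K^5/p .
\]

\noindent\emph{The lower bound.}
Run the algorithm on $F\equiv1$, and suppose that it succeeds with probability at least $2/3$. Its output is then at most $3/2$ with that probability. The orthants are disjoint, so some $O_\omega$ contains an evaluation point with probability at most $1/6$. Outside this event the run on $F_\omega$ is identical. On $F_\omega$ the output is therefore at most $3/2$ with probability at least $1/2$. Such an output is not within a factor $3/2$ of $I_\omega(\zeta_0)>3$. \qed

\section{Proof of the main results}\label{sec-proof}

Since Assumption~\ref{a2} becomes weaker as $\kappa$ grows, we may take $\kappa=a$. Put
\[
n_*=R\Big(\frac\Lambda{pa}+2\Big)\ \text{ for Algorithm 1},\qquad n_*=2JR+2\ \text{ for Algorithm 2}.
\]
This will bound the number of tests. By \eqref{ell} and \eqref{params}, $n_*N$ is at most an absolute constant times $(Jp\Lambda/(\eta\delta))^6\ell^{12}$. We can therefore fix the absolute constant $C_0$ so that
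\begin{equation}\label{choice}
50\,n_*N\le\delta\,2^\ell,\qquad 30J\le\delta e^\ell,\qquad 1+2\Lambda R\le e^\ell .
\end{equation}

\noindent\textbf{Idea of the proof.}
We compare the algorithm with an \emph{ideal run}, in which every call Resample$(M,\zeta,F)$ is replaced by an exact draw from the measure $\PP^*_\zeta$ that belongs to $F$. In the ideal run, \eqref{update} is a least squares regression with martingale noise, and it remains accurate however the starting points are chosen. The tests ensure that updates make progress, and that the real resampling step is close to the ideal one.

We use the following terms.
\begin{itemize}
\item A model is \emph{valid} for $F$ if $|\theta-\theta^\circ|_A^2\le700p\ell$, where $\theta^\circ$ belongs to $F$ by Assumption~\ref{a2}. The model $M_j$ is always compared with $F_j$, and $M_0$ counts as valid for $F_0$.
\item A point $\zeta$ is \emph{safe} for $M$ if $\PP^\theta_\zeta(\cG^c)\le\gamma$.
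\item We write $\pi_M(\zeta)=\PP^\theta_\zeta(\tau_1<\infty)$. An update of $M$ from $\zeta$ is \emph{proper} if $M$ is valid just before it and $\pi_M(\zeta)\ge1/4$.
\end{itemize}
The technical results are the following four propositions, which are proved in the subsections below.

\begin{proposition}\label{p-compare}
Let $M$ be valid for $F$, let $\zeta\in\cS$, and let $L=d\PP^*_\zeta/d\PP^\theta_\zeta$ on $\cF_{\bar\tau}$. Then $\E^\theta_\zeta L^2\le1+\eta/16$. Consequently, for $B\in\cF_{\bar\tau}$,
\begin{equation}\label{compare}
\PP^*_\zeta(B)\le\big(2\PP^\theta_\zeta(B)\big)^{1/2},\qquad
\big|\PP^*_\zeta(B)-\PP^\theta_\zeta(B)\big|\le\tfrac18 .
\end{equation}
\end{proposition}

\begin{proposition}\label{p-resample}
Let $M$ be valid for $F'$, let $\zeta$ be safe for $M$, and let $\frac12F'\le F\le F'$. Then the outcome of Resample$(M,\zeta,F)$ is within $4\sqrt\gamma$, in total variation, of the measure $\PP^*_\zeta$ that belongs to $F$.
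\end{proposition}

\begin{proposition}\label{p-test}
Call Test$(M,\zeta)$ \emph{correct} if either it passes and $\zeta$ is safe for $M$, or it returns a point $\zeta'$ with $\pi_M(\zeta')\ge1/4$. For any $M$ and $\zeta$, it is correct with probability at least $1-5N2^{-\ell}$.
\end{proposition}

\begin{proposition}\label{p-ideal}
In the ideal run, each model has the following properties.
\begin{enumerate}
\item The probability that it ever becomes invalid is at most $2e^{-\ell}$.
\item The probability that it receives $R$ proper updates is at most $e^{-\ell}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm-1} and \ref{thm-2}]
\emph{Cost.} Consider Algorithm~1. Since $A\succeq p\,\mathrm{Id}$, the clock runs at rate at most $(\Lambda/p+a/2)/T$. Each move in step~2 uses at least $a$ units of the clock, and time stays in $[0,T)$. So there are at most $\Lambda/(pa)+1/2$ consecutive moves. Step~1 is executed at most $R$ times, which gives at most $n_*$ tests.

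In Algorithm~2, at most $R$ tests of each model return a point. There are therefore at most $JR+1$ calls of Secure, and each contains at most one test that passes. Again there are at most $n_*$ tests.

A test uses at most $N+32\ell^2\le2N$ trajectories, and there are no more resamplings than tests. The total is at most $3n_*N$, which gives the stated bounds. These counts hold for every outcome of the real run and of the ideal run.

\emph{The ideal run.} Call a run \emph{sound} as long as all its tests have been correct and all its models valid. In a sound run, every update of a model starts from a point returned by a test of that model, and the model has not changed since that test. So every update is proper.

In a sound run, every resampling also meets the hypotheses of Proposition~\ref{p-resample}. In Algorithm~1, the test has just passed at that point. In Algorithm~2 with $j\ge2$, the call Secure$(j-1,\zeta')$ has just ended with a passed test of $M_{j-1}$ at $\zeta'$. For $j=1$, every point is safe for $M_0$. Indeed, Assumption~\ref{a3} with $j=0$, the Markov property and \eqref{choice} give
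\[
\PP_\zeta(\cG^c)=\PP_\zeta(\tau\ge t+2\ell T)\le16^{-(2\ell-1)}\le 1/N\le\gamma .
\]

By Propositions~\ref{p-test} and \ref{p-ideal}, the ideal run remains sound and ends without aborting, except with probability at most
\[
5n_*N2^{-\ell}+3Je^{-\ell}\le\delta/5 .
\]

\emph{The real run.} Construct both runs on one probability space. While they agree, use the same randomness for their tests, and couple the real resampling step maximally with the ideal draw. While they agree and are sound, each resampling separates them with conditional probability at most $4\sqrt\gamma$. There are at most $JR$ resamplings, and $4JR\sqrt\gamma=\delta/4$. Hence, with probability at least $1-\delta$, the real run outputs a model that is valid for $F$ and for which $\zeta_0$ is safe.

For such a model $Y=IL\one_\cG$. By \eqref{compare},
\[
\E^\theta_{\zeta_0}Y/I=\PP^*_{\zeta_0}(\cG)\in[1-\sqrt{2\gamma},1].
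\]
Proposition~\ref{p-compare} then gives $\operatorname{Var}^\theta_{\zeta_0}Y/I^2\le\eta/16+2\sqrt{2\gamma}$. Since $\sqrt\gamma\le\min(\delta,\eta)/16$, this proves \eqref{success}. The statement about sampling is Proposition~\ref{p-resample} with $F'=F$.
\end{proof}

\subsection{Change of measure up to the cut-off}

Write $e_s=v_s-\psi\theta^\circ$ for the approximation error. On $\{s<\tau\}$, the conditional law of the future under $\PP^*_\zeta$, given $\cF_s$, is $\PP^*_{(s,z_s)}$. So Assumption~\ref{a2} gives
\[
\E^*_\zeta\Big[\int_s^\infty|e_r|^2dr\;\Big|\;\cF_s\Big]\le2a\qquad\text{for all }s\ge t .
\]
By Lemma~\ref{lem-khas},
\begin{equation}\label{expmom}
\E^*_\zeta\exp\Big(\lambda\int_t^\tau|e_s|^2ds\Big)\le\frac1{1-2a\lambda},\qquad 0\le\lambda<\frac1{2a}.
\end{equation}
This is where the uniformity in the starting point turns a bound on relative entropy into an exponential moment.

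\begin{proof}[Proof of Proposition~\ref{p-compare}]
For $M_0$ we have $L=1$. Otherwise put $e'=v-\psi\theta$. All integrals in this proof are over $[t,\bar\tau]$. By Girsanov's theorem,
\[
L=\exp\Big(\int e'\cdot dw^*+\frac12\int|e'|^2ds\Big)
=\exp\Big(\int e'\cdot dw^*-\int|e'|^2ds\Big)\exp\Big(\frac32\int|e'|^2ds\Big).
\]
The square of the first factor is a stochastic exponential under $\PP^*_\zeta$, so its mean is at most one. By the Cauchy--Schwarz inequality,
\[
\E^\theta_\zeta L^2=\E^*_\zeta L\le\Big(\E^*_\zeta\exp\Big(3\int|e'|^2ds\Big)\Big)^{1/2}.
\]
Next, $|e'|^2\le2|e|^2+2|\psi(\theta-\theta^\circ)|^2$. Validity and the definition of $\bar\tau$ give
\[
\int|\psi(\theta-\theta^\circ)|^2ds\le|\theta-\theta^\circ|_A^2\int\tr(\psi A^{-1}\psi^T)\,ds\le700p\ell\cdot\ell a=0.007\,\eta .
\]
Using \eqref{expmom} with $\lambda=6$, and $a\le10^{-5}\eta$, we obtain
\[
\E^\theta_\zeta L^2\le e^{0.021\eta}(1-12a)^{-1/2}\le e^{0.022\eta}\le1+\eta/16 .
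\]
The first inequality in \eqref{compare} follows by Cauchy--Schwarz. The second follows from $\frac12\E^\theta_\zeta|L-1|\le\frac12(\eta/16)^{1/2}\le\frac18$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-resample}]
Let $\PP^*$ be the zero-variance measure of $F$ from $\zeta$. Its density with respect to the zero-variance measure of $F'$ is at most $2$. Put $W=\one_\cG F/(Z^\theta_\tau I(\zeta))$, which is the density of $\PP^*$ with respect to $\PP^\theta_\zeta$ on $\cG$. Proposition~\ref{p-compare}, applied to $F'$, gives
\[
\PP^*(\cG^c)\le2\sqrt{2\gamma},\qquad \E^\theta_\zeta W^2\le8,\qquad \E^\theta_\zeta W\le1 .
\]
The selection probabilities are proportional to independent copies $W_1,\dots,W_N$ of $W$. Let $\mu(B)$ be the probability that a trajectory is selected and lies in the set $B$. We use symmetry, and then Jensen's inequality in $W_2+\dots+W_N$, whose mean is at most $N$. This gives
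\[
\mu(B)\ge\E^\theta_\zeta\Big[\one_B\frac{NW}{W+N}\Big]\ge\E^\theta_\zeta\Big[\one_B\Big(W-\frac{W^2}N\Big)\Big]\ge\PP^*(B)-\PP^*(\cG^c)-\frac8N .
\]
The total variation distance is therefore at most $2\sqrt{2\gamma}+8\gamma\le4\sqrt\gamma$.
\end{proof}

\subsection{Finding restart points}

The next proof is the John--Nirenberg argument, as in the theory of BMO martingales \cite{Kaz}, applied along a single trajectory. If the clock has run for a long time, then at some point on the way it was likely to keep running.

\begin{proof}[Proof of Proposition~\ref{p-test}]
If $\zeta$ is not safe, the test passes with probability at most $(1-\gamma)^N\le e^{-\ell}$.

The clock is additive along trajectories. By the strong Markov property, on $\{\tau_k<\tau\}$ the conditional probability of $\{\tau_{k+1}<\infty\}$ given $\cF_{\tau_k}$ is $\pi_M(\zeta_k)$. Conditioning successively at $\tau_{\ell-1},\dots,\tau_1$ yields
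\[
\PP^\theta_\zeta\big(\tau_\ell<\infty\ \text{ and }\ \pi_M(\zeta_k)\le\tfrac12\text{ for all }1\le k<\ell\big)\le2^{1-\ell}.
\]
So, except with probability $N2^{1-\ell}$, each of the $N$ trajectories that lies outside $\cG$ contains a point $\zeta_k$ with $\pi_M(\zeta_k)>1/2$.

Now condition on the chosen trajectory. By Hoeffding's inequality, all the observed frequencies are within $1/8$ of the values $\pi_M(\zeta_k)$, except with probability $2\ell e^{-\ell}$. In that case some frequency is at least $3/8$, and any point with such a frequency has $\pi_M\ge1/4$. Since $\ell\le N$, the three exceptional probabilities add up to at most $5N2^{-\ell}$.
\end{proof}

\subsection{Estimates for the regression}

\begin{proof}[Proof of Proposition~\ref{p-ideal}]
Fix a model, and let $(A_i,\theta_i)$ be its value after $i\le R$ updates. For its $i$-th update define
\[
G_i=\int\psi^T\psi\,ds,\qquad X_i=\int\psi^Tdw^*,\qquad Q_i=\int|e|^2ds,\qquad V_i=\int\psi^Te\,ds ,
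\]
where the integrals are over the interval $[t,\tau\wedge\tau_1]$ used in \eqref{update}. These quantities are zero if the update does not take place. Let $\mathcal H_{i-1}$ be the history of the run just before the $i$-th trajectory for this model is drawn, or the whole run if there is no such draw. Given $\mathcal H_{i-1}$, this trajectory has law $\PP^*_\zeta$ for a known $\zeta$, and $\tau\wedge\tau_1$ is a stopping time.

Each interval has length at most $2T$, so $\tr G_i\le2\Lambda$. The inequality of arithmetic and geometric means and \eqref{choice} give
\begin{equation}\label{det}
\log\frac{\det A_i}{\det A_0}\le p\log\Big(1+\frac{2\Lambda R}{p^2}\Big)\le p\ell,\qquad i\le R .
\end{equation}

\emph{Part 1.} Since $dw=(\psi\theta^\circ+e)\,ds+dw^*$, the update rule gives
\begin{equation}\label{decomp}
A_i(\theta_i-\theta^\circ)=-p\,\theta^\circ+\sum_{k\le i}X_k+\sum_{k\le i}V_k .
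\end{equation}
We bound the three terms in the norm $|\cdot|_{A_i^{-1}}$. The first is at most $\sqrt p$.

For every $\xi\in\R^p$, the variable $\exp(\xi\cdot X_k-\frac12\xi^TG_k\xi)$ has conditional mean at most one given $\mathcal H_{k-1}$. By Lemma~\ref{lem-self} and \eqref{det}, the second term is at most $(p\ell+2\ell)^{1/2}\le(3p\ell)^{1/2}$ for all $i\le R$, except with probability $e^{-\ell}$.

For the third term, the Cauchy--Schwarz inequality gives
\[
\xi\cdot\sum_{k\le i}V_k\le|\xi|_{A_i}\Big(\sum_{k\le R}Q_k\Big)^{1/2}\qquad\text{for all }\xi\in\R^p .
\]
By \eqref{expmom}, $\E[e^{Q_k/(4a)}\mid\mathcal H_{k-1}]\le2$. Markov's inequality then shows that, except with probability $e^{-\ell}$,
\[
\sum_{k\le R}Q_k\le4a(R\log2+\ell)\le4aR\le516\,p\ell .
\]
Here we used $4\ell\le R\le129p\ell/a$. Outside the two exceptional events, \eqref{decomp} gives
\[
|\theta_i-\theta^\circ|_{A_i}^2\le\big(1+\sqrt3+\sqrt{516}\big)^2p\ell\le700\,p\ell\qquad\text{for all }i\le R .
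\]

\emph{Part 2.} Call an update \emph{productive} if its trajectory has $\tau_1<\infty$ and $\tau\le t+T$. The second term of the clock \eqref{clock} then contributes at most $a/2$ up to $\tau_1$. Hence $\tr(A_{i-1}^{-1}G_i)\ge a/2$, and
\[
\log\frac{\det A_i}{\det A_{i-1}}\ge\log\big(1+\tr(A_{i-1}^{-1}G_i)\big)\ge\frac a4 .
\]
By \eqref{det}, at most $4p\ell/a\le R/32$ updates are productive.

Whether the $i$-th update is proper is determined by $\mathcal H_{i-1}$. If it is proper, then \eqref{compare} gives $\PP^*_\zeta(\tau_1<\infty)\ge\frac14-\frac18$. Also $\PP^*_\zeta(\tau>t+T)\le\frac1{16}$, trivially in Theorem~\ref{thm-1} and by Assumption~\ref{a3} in Theorem~\ref{thm-2}. So a proper update is productive with conditional probability at least $1/16$.

Let $B_i=0$ if the $i$-th update takes place, is proper and is not productive, and let $B_i=1$ otherwise. Then $\E[B_i\mid\mathcal H_{i-1}]\ge1/16$, so $\sum_{i\le R}B_i$ stochastically dominates a binomial variable with parameters $R$ and $1/16$. If all $R$ updates take place and are proper, this sum is at most $R/32$. By Chernoff's bound, that has probability at most $e^{-R/128}\le e^{-\ell}$.
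\end{proof}

\section{Conclusions}

On a bounded horizon, representing the optimal control accurately is enough to find a good control. Once a linear ansatz approximates the optimal control from every starting point, with relative entropy error slightly below $1/p$, the rare event can be sampled at polynomial cost. Time-scale separation is one way to obtain such an ansatz, but the algorithm makes no use of it. When the error is slightly above $1/p$, no general method of polynomial cost exists.

Several questions remain. The exponent of $p$ is unlikely to be optimal, and the practical performance of the method has not been tested. We do not know whether Theorem~\ref{thm-2} holds when only the last function $F_J$ satisfies Assumption~\ref{a2}. We have also not bounded the variance of the estimator without the cut-off $\cG$. Finally, for nonlinear parametrizations such as neural networks, one would need a computable substitute for the clock \eqref{clock}.

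\appendix
\section{Two exponential inequalities}\label{app}

Both results are known, and we include the short proofs. The first is Khasminskii's lemma; see also \cite{Kaz}.

\begin{lemma}\label{lem-khas}
Let $f\ge0$ be progressively measurable, with $\E[\int_s^\infty f_r\,dr\mid\cF_s]\le c$ for all $s\ge t$. Then $\E\exp(\lambda\int_t^\infty f_s\,ds)\le(1-\lambda c)^{-1}$ whenever $\lambda\ge0$ and $\lambda c<1$.
\end{lemma}

\begin{proof}
Write $(\int f)^k$ as $k!$ times the integral of $f_{s_1}\cdots f_{s_k}$ over $s_1<\dots<s_k$. Conditioning at $s_{k-1},\dots,s_1$ in turn gives $\E(\int f)^k\le k!\,c^k$. Now sum the exponential series.
\end{proof}

The second is the self-normalized inequality obtained by the method of mixtures \cite{PKL,APS}.

\begin{lemma}\label{lem-self}
Let vectors $X_i\in\R^p$ and positive semidefinite matrices $G_i$ be adapted to a filtration $(\mathcal H_i)$. Suppose that $\E[\exp(\xi\cdot X_i-\frac12\xi^TG_i\xi)\mid\mathcal H_{i-1}]\le1$ for all $\xi\in\R^p$. Put $A_i=p\,\mathrm{Id}+\sum_{k\le i}G_k$ and $S_i=\sum_{k\le i}X_k$. Then, with probability at least $1-e^{-\ell}$,
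\[
|S_i|^2_{A_i^{-1}}\le\log\frac{\det A_i}{\det A_0}+2\ell\qquad\text{for all }i .
\]
\end{lemma}

\begin{proof}
For each $\xi$, the process $\exp(\xi\cdot S_i-\frac12\xi^T(A_i-A_0)\xi)$ is a nonnegative supermartingale that starts at one. Average it over a centred Gaussian $\xi$ with covariance $A_0^{-1}$. The result is the supermartingale
\[
\Big(\frac{\det A_0}{\det A_i}\Big)^{1/2}\exp\Big(\frac12|S_i|^2_{A_i^{-1}}\Big).
\]
By the maximal inequality, it ever exceeds $e^\ell$ with probability at most $e^{-\ell}$.
\end{proof}

\end{document}
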